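\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}

\begin{document}
\title{On the weight multiplicities of vector valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an irreducible representation of $\SL_2(\ZZ)$ of dimension at least two. Franc and Mason bounded the number of free generators of each weight in the module of vector valued modular forms for $\rho$, using a normal form for the matrix of the modular derivative. We obtain their bounds, in a stronger form, by comparing the dimensions of the spaces of forms of weights $k$ and $k+2$. The normal form is not needed, but we give a short proof of it too. The stronger bounds imply the conjectured three-term inequality in dimensions two through twelve, and we show that this inequality fails in dimension thirteen.
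\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parskip}{2mm}

\section{Introduction}

The vector valued modular forms for a $d$-dimensional representation $\rho$ of $\SL_2(\ZZ)$ make up a free module $M(\rho)$ of rank $d$ over the ring $M=\CC[E_4,E_6]$. Let $\pi_\rho=(m_1,\ldots,m_r)$ list the multiplicities of the distinct weights of a free basis, in order of increasing weight, and put $m_j=0$ for all other integers $j$. The main theorem of Franc and Mason \cite[Theorem 4.1]{FM} says that if $\rho$ is irreducible and $d\geq 2$, then
\begin{equation}\label{eq:FM}
 m_j\leq\sum_{t\geq0}m_{j+1-2t}\qquad\text{and}\qquad m_j\leq\sum_{t\geq0}m_{j-1+2t},
\end{equation}
and consequently $m_j\leq d/2$. Their proof is the only one we know of. It first constructs a basis in which $E_6$ is absent from the matrix of the modular derivative $D$, by a nested induction that returns repeatedly to each block diagonal of that matrix.

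We show that no special basis is required. Since $D$ is injective,
\begin{equation}\label{eq:monotone}
 \dim M_k(\rho)\leq\dim M_{k+2}(\rho).
\end{equation}
Writing out both sides with the dimension formula for scalar modular forms gives
\[
 m_j+m_{j-6}+m_{j-12}+\cdots\ \leq\ (m_{j+1}+m_{j-1})+(m_{j-5}+m_{j-7})+\cdots,
\]
which implies the first inequality in \eqref{eq:FM}. The same count in the dual module gives the second. Sections \ref{s:differential} and \ref{s:bounds} contain the complete proof. The only result on vector valued modular forms that it quotes is the free module theorem, which is needed to define the $m_j$.

The ingredients are not new. Marks \cite[Corollary 2.6]{Marks} recorded the injectivity of $D$ and combined it with freeness to restrict the weights in dimensions below six. Li, Wang and Zhang \cite[Section 3]{LWZ} argue similarly in small dimensions. For large $k$, inequality \eqref{eq:monotone} amounts to Westbury's inequalities between the eigenvalue multiplicities of the elliptic elements, which Gannon \cite{Gannon} recovered using vector valued modular forms. Our observation is that \eqref{eq:monotone}, read in every weight, already contains the general multiplicity bounds.

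The last two sections are complements. Section \ref{s:basis} gives a short proof of the normal form \cite[Theorem 3.13]{FM}. Section \ref{s:threeterm} concerns the three-term inequality $m_j\leq m_{j-1}+m_{j+1}$, which was suggested in \cite[Remark 4.2]{FM} and stated as a conjecture by Franc and Rayan \cite[Conjecture 1.1]{FR}. It had been checked by computer for $2\leq d\leq12$ (see \cite{FR}). We deduce these cases from our bounds, and we construct a counterexample with $d=13$.

It remains to fix notation. Write $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $q=e^{2\pi i\tau}$ and $\Delta=\eta^{24}$. The Eisenstein series $E_k$ have constant term $1$, and $M_k$ is the weight $k$ part of $M$. A \emph{choice of exponents} for $\rho$ is a matrix $L$ with $\rho(T)=e^{2\pi iL}$, and we set $q^L=e^{2\pi i\tau L}$. For $k\in\ZZ$, let $M_{k,L}(\rho)$ be the space of holomorphic functions $F$ from the upper half-plane to $\CC^d$ such that $F|_k\gamma=\rho(\gamma)F$ for all $\gamma\in\SL_2(\ZZ)$ and $q^{-L}F$ is holomorphic at $q=0$. Put $M_L(\rho)=\bigoplus_kM_{k,L}(\rho)$. When the eigenvalues of $L$ have real parts in $[0,1)$, we call $L$ \emph{standard} and omit it from the notation.

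The \emph{free module theorem} asserts that $M_L(\rho)$ has an $M$-basis consisting of $d$ homogeneous forms. It is due to Marks and Mason \cite{MM}, and in this generality to Candelori and Franc \cite[Theorem 5.5 and Remark 5.6]{CF}. We denote such a basis by $F_1,\ldots,F_d$ and its weights by $k_1\leq\cdots\leq k_d$. If $\rho$ is irreducible then $\rho(-I)=\pm I$, so the $k_i$ all have the same parity.

The modular derivative acts in weight $k$ by $D=q\frac{d}{dq}-\frac{k}{12}E_2$. It preserves $M$ and $M_L(\rho)$, raises weights by $2$, and obeys the Leibniz rule. One has $DE_4=-\frac13E_6$ and $D\eta^{12}=0$.

\section{The differential structure}
\label{s:differential}

In this section and the next, $\rho$ is irreducible of dimension $d\geq2$, and $N=M_L(\rho)$ for an arbitrary choice of exponents $L$. The first lemma is the usual argument with modular differential equations; compare \cite{Mason}, \cite[Lemma 2.7]{Marks} and \cite[Lemma 3.1]{FM}.

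\begin{lem}\label{l:rank}
A nonzero graded submodule of $N$ that is stable under $D$ has rank $d$.
\end{lem}
\begin{proof}
Let $F$ be a nonzero homogeneous element of the submodule. The values of $F$ span a $\rho$-invariant subspace, which must be $\CC^d$. So the $d$ components of $F$ are linearly independent over $\CC$, and they cannot all solve a nontrivial homogeneous linear differential equation of order less than $d$. Hence $F,DF,\ldots,D^{d-1}F$ are linearly independent over $M$.
\end{proof}

Let $N^*=\Hom_M(N,M)$, graded so that $N^*_k$ consists of the maps raising weights by $k$. This module is free, and the basis dual to $F_1,\ldots,F_d$ has weights $-k_1,\ldots,-k_d$. For $\phi\in N^*_k$ define
\[
 (D\phi)(F)=D(\phi(F))-\phi(DF).
\]
The Leibniz rule shows that $D\phi$ is $M$-linear, so $D\phi\in N^*_{k+2}$.

Part (b) of the next lemma is the no-gap lemma of \cite{FM}, with the same proof.

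\begin{lem}\label{l:injective}
The following hold.
\begin{enumerate}
\item[(a)] The maps $D\colon N_k\to N_{k+2}$ and $D\colon N^*_k\to N^*_{k+2}$ are injective for all $k$.
\item[(b)] The distinct weights among the $k_i$ are $k_1,k_1+2,\ldots,k_d$.
\end{enumerate}
\end{lem}
\begin{proof}
Each possible failure yields a graded $D$-stable submodule of rank strictly between $0$ and $d$, contrary to Lemma \ref{l:rank}. If $F\neq0$ and $DF=0$, take $MF$, of rank $1$. If $\phi\neq0$ and $D\phi=0$, take $\ker\phi$, of rank $d-1$. If $k_{i+1}>k_i+2$, take the span of $F_1,\ldots,F_i$, which is $D$-stable because it contains every form of weight at most $k_i+2$.
\end{proof}

\section{The multiplicity bounds}
\label{s:bounds}

\begin{thm}\label{t:main}
Let $\rho$ be irreducible of dimension $d\geq2$, let $L$ be any choice of exponents, and let $(m_1,\ldots,m_r)$ be the weight multiplicities of $M_L(\rho)$, extended by zero. Then for every integer $j$,
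\begin{align}
 \sum_{t\geq0}m_{j-6t}&\leq\sum_{t\geq0}(m_{j+1-6t}+m_{j-1-6t}),\label{eq:down}\\
 \sum_{t\geq0}m_{j+6t}&\leq\sum_{t\geq0}(m_{j-1+6t}+m_{j+1+6t}).\label{eq:up}
\end{align}
In particular, both inequalities \eqref{eq:FM} hold, and $m_j\leq d/2$.
\end{thm}
\begin{proof}
The number $\dim M_{2n}$ is zero for $n<0$. For $n=0,1,2,\ldots$ it runs through
\[
 1,0,1,1,1,1,\quad 2,1,2,2,2,2,\quad 3,2,3,3,3,3,\quad\ldots,
\]
increasing by one every six steps. Thus $\dim M_{2n+2}-\dim M_{2n}$ equals $1$ if $n=6t\pm1$ with $t\geq0$, equals $-1$ if $n=6t$ with $t\geq0$, and vanishes otherwise.

Put $k=k_1+2(j-1)$. By Lemma \ref{l:injective}(b), exactly $m_{j-n}$ basis elements of $N$ have weight $k-2n$. Therefore
\begin{equation}\label{eq:count}
\begin{split}
 \dim N_{k+2}-\dim N_k&=\sum_{n\in\ZZ}m_{j-n}\,(\dim M_{2n+2}-\dim M_{2n})\\
 &=\sum_{t\geq0}(m_{j+1-6t}-m_{j-6t}+m_{j-1-6t}).
\end{split}
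\end{equation}
The left side is nonnegative by Lemma \ref{l:injective}(a), which proves \eqref{eq:down}. The same count for $N^*$, whose multiplicities are $(m_r,\ldots,m_1)$, proves \eqref{eq:up}.

The left side of \eqref{eq:down} is at least $m_j$, and its right side is a subsum of $\sum_{t\geq0}m_{j+1-2t}$. This gives the first inequality in \eqref{eq:FM}, and \eqref{eq:up} gives the second in the same way. Finally, $2m_j\leq m_j+\sum_{t\geq0}m_{j+1-2t}\leq d$.
\end{proof}

\begin{rmk}
The tuple $(1,1,1,3,1,1,1)$ satisfies \eqref{eq:FM} but violates \eqref{eq:down} at $j=4$. So the inequalities of Theorem \ref{t:main} are strictly stronger than \eqref{eq:FM}.
\end{rmk}

\section{A basis without $E_6$}
\label{s:basis}

The normal form of \cite[Theorem 3.13]{FM} has independent interest, so we prove it here. As in \cite{FM}, we change basis and use $DE_4=-\frac13E_6$ to cancel the terms containing $E_6$. The difference is that we treat these terms in order of increasing power of $E_4$, as in the classical order-by-order reduction of a differential system at a point. Then no step disturbs an earlier one.

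\begin{thm}\label{t:basis}
For any representation $\rho$ and any choice of exponents $L$, the module $M_L(\rho)$ has a homogeneous basis in which every entry of the matrix of $D$ is a scalar multiple of a power of $E_4$.
\end{thm}
\begin{proof}
Write $\mathbf F=(F_1,\ldots,F_d)$ and $D\mathbf F=\mathbf FA$, so that $A_{ij}\in M_{k_j-k_i+2}$. We show by induction on $n\geq0$ that the basis can be chosen with
\[
 A=B+E_4^nE_6Q,
\]
where $B$ has entries in $\CC[E_4]$ and $Q_{ij}\in M_{k_j-k_i-4(n+1)}$. This suffices, because $Q=0$ once $4(n+1)>k_d-k_1$.

Any homogeneous basis works for $n=0$. Given one that works for $n$, set
\[
 P=I+\frac{3}{n+1}E_4^{n+1}Q.
\]
Then $P$ is upper triangular with ones on the diagonal, and $P_{ij}\in M_{k_j-k_i}$. So $\mathbf FP$ is a homogeneous basis with the same weights, and the matrix of $D$ in this basis is $A'=P^{-1}(AP+D(P))$. Modulo $E_4^{n+1}$ we have $P\equiv I$ and $D(P)\equiv-E_4^nE_6Q$, whence $A'\equiv B$. Thus every monomial in $A'$ that contains $E_6$ is divisible by $E_4^{n+1}$, which is the assertion for $n+1$.
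\end{proof}

\section{The three-term inequality in low dimensions}
\label{s:threeterm}

The count \eqref{eq:count} leaves little room for the three-term inequality to fail.

\begin{prop}\label{p:threeterm}
In the setting of Theorem \ref{t:main}, suppose that $m_j>m_{j-1}+m_{j+1}$, and put $k=k_1+2(j-1)$. Then
\begin{enumerate}
\item[(a)] $6\leq j\leq r-5$ and $d\geq13$;
\item[(b)] $k/12$ is an eigenvalue of $L$.
\end{enumerate}
\end{prop}
\begin{proof}
The terms with $t\geq1$ vanish in \eqref{eq:down} when $j\leq5$, and in \eqref{eq:up} when $j\geq r-4$. In either case the three-term inequality holds at $j$. Hence $6\leq j\leq r-5$. It follows that $r\geq11$ and $m_j\geq3$, so $d\geq13$.

For (b), the map $F\mapsto(q^{-L}F)|_{q=0}$ embeds $N_k/\Delta N_{k-12}$ in $\CC^d$, and likewise in weight $k+2$. Under these embeddings $D$ acts as $L-k/12$. If this matrix is invertible, then
\[
 0\leq(\dim N_{k+2}-\dim N_{k-10})-(\dim N_k-\dim N_{k-12}).
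\]
By \eqref{eq:count} at $j$ and at $j-6$, the right side equals $m_{j+1}-m_j+m_{j-1}$, a contradiction.
\end{proof}

The first case that Proposition \ref{p:threeterm} allows does occur. We obtain it as the monodromy of a system of modular differential equations. This adapts a construction of Mason \cite{Mason}, with Eisenstein series used to prescribe the exponents as in \cite[Section 2]{Marks}.

\begin{thm}\label{t:example}
There is an irreducible representation $\rho$ of $\PSL_2(\ZZ)$ of dimension $13$ for which $M(\rho)$ has weight multiplicities
\[
 \pi_\rho=(1,1,1,1,1,3,1,1,1,1,1).
\]
Hence \cite[Conjecture 1.1]{FR} is false.
\end{thm}
\begin{proof}
\emph{The system.} Choose distinct positive numbers $\epsilon_1,\ldots,\epsilon_{11}$ with sum less than $1/12$, and let $\epsilon_{12}$ be minus their sum. Then no nonempty proper subset of $\{\epsilon_1,\ldots,\epsilon_{12}\}$ has its sum in $\frac1{12}\ZZ$. Define a monic polynomial $p$ of degree $11$ and a constant $c$ by
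\begin{equation}\label{eq:charpoly}
 \prod_{n=1}^{12}\left(x-\tfrac12-\epsilon_n\right)=\left(x-\tfrac12\right)p(x)-c.
\end{equation}
Let $w_n=2n-6$ for $1\leq n\leq11$, and let $w_{12}=w_{13}=6$. These weights have the required multiplicities. For $0\leq n\leq11$ put $p_n(x)=\prod_{s=1}^n(x-w_s/12)$. The roots of $p$ and those of $p_{11}$ both sum to $11/2$, so $p_{11}-p=\sum_{n=1}^{10}a_np_{n-1}$ for some constants $a_n$. Consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
 Dy_n&=y_{n+1}\qquad(1\leq n\leq10),\\
 Dy_{11}&=\sum_{n=1}^{10}a_nE_{24-2n}\,y_n+E_4^3\,y_{12}+\Delta\,y_{13},\\
 Dy_{12}&=cE_4^3\,y_1,\\
 Dy_{13}&=\Delta\,y_1,
\end{aligned}
\end{equation}
where $D$ acts on $y_n$ in weight $w_n$. Each equation is homogeneous for these weights.

\emph{The exponents.} For the row vector $y=(y_1,\ldots,y_{13})$, the system reads $q\frac{dy}{dq}=yC(q)$, with $C$ holomorphic on the unit disc. Put $L=C(0)$ and let $e_1,\ldots,e_{13}$ be the standard column vectors. The constant terms of the coefficients in \eqref{eq:system} give $e_n=p_{n-1}(L)e_1$ for $n\leq11$, and
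\[
 e_{12}=p(L)e_1,\qquad\left(L-\tfrac12\right)e_{12}=ce_1,\qquad Le_{13}=\tfrac12e_{13}.
\]
So the span $W$ of $e_1,\ldots,e_{12}$ is $L$-stable with cyclic vector $e_1$, and \eqref{eq:charpoly} is the characteristic polynomial of $L$ on $W$. The eigenvalues of $L$ are therefore the thirteen distinct numbers $\frac12+\epsilon_n$ and $\frac12$, all lying in $(0,1)$.

\emph{The representation.} No two eigenvalues of $C(0)$ differ by a nonzero integer. Under this hypothesis, the theory of regular singular points \cite[Chapter 4, Section 4]{CL} provides a fundamental matrix $Y=q^L\Phi(q)$, with $\Phi$ holomorphic and invertible on the unit disc and $\Phi(0)=I$. The rows of $Y$ are a basis of solutions on the upper half-plane.

Since $D(f|_k\gamma)=(Df)|_{k+2}\gamma$, the substitution $(y_n)\mapsto(y_n|_{w_n}\gamma)$ preserves the solutions for every $\gamma\in\SL_2(\ZZ)$. Hence there is a representation $\rho$ such that the columns of $Y$ satisfy $Y_n|_{w_n}\gamma=\rho(\gamma)Y_n$. We have $\rho(-I)=I$ and $\rho(T)=e^{2\pi iL}$, so $L$ is standard and $Y_n\in M_{w_n}(\rho)$. If $F\in M_k(\rho)$, then the $n$th entry of
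\[
 Y^{-1}F=\Phi^{-1}q^{-L}F
\]
is holomorphic on the unit disc and transforms with weight $k-w_n$, so it lies in $M$. Thus $Y_1,\ldots,Y_{13}$ is a basis of $M(\rho)$.

\emph{Irreducibility.} Recall that a character of $\SL_2(\ZZ)$ is determined by its value at $T$, which is a twelfth root of unity. Suppose that $V$ is a nonzero proper invariant subspace. The eigenvalues $-e^{2\pi i\epsilon_n}$ and $-1$ of $\rho(T)$ are distinct, so $V$ is a sum of eigenlines. The determinant of $\rho(T)$ on $V$ is a twelfth root of unity. By the choice of the $\epsilon_n$, either $V=\CC e_{13}$ or $V=W$. The group acts on $V$ in the first case, and on $\CC^{13}/V$ in the second, by the character with $T\mapsto-1$. This is the character of $\eta^{12}$.

If $V=\CC e_{13}$, then $\eta^{12}e_{13}\in M_6(\rho)$. Its coordinate vector in the basis $(Y_n)$ is $\Phi^{-1}q^{-1/2}\eta^{12}e_{13}$, which equals $e_{13}$ at $q=0$. The first twelve coordinates are thus cusp forms of weights $6-w_n\leq10$, so they vanish, and the last coordinate is $1$. Then $Y_{13}=\eta^{12}e_{13}$, and $\Delta Y_1=DY_{13}=0$. This contradicts the invertibility of $Y$.

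If $V=W$, let $y$ be the last row of $Y$, which is $q^{1/2}$ times the last row of $\Phi$. For $n\leq12$, the quotient $y_n/\eta^{12}$ is a cusp form of weight $w_n-6\leq10$, so $y_n=0$. The equation for $Dy_{11}$ now gives $y_{13}=0$. Again $Y$ is singular, and this contradiction completes the proof.
\end{proof}

\begin{rmk}
In this example \eqref{eq:down} and \eqref{eq:up} are both equalities at $j=6$. They read $m_6=m_7+m_5+m_1$ and $m_6=m_5+m_7+m_{11}$.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{CF}
L.~Candelori and C.~Franc, \emph{Vector-valued modular forms and the modular orbifold of elliptic curves}, Int. J. Number Theory \textbf{13} (2017), 39--63.

\bibitem{CL}
E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem{FM}
C.~Franc and G.~Mason, \emph{On the structure of modules of vector valued modular forms}, Ramanujan J. \textbf{47} (2018), 117--139; arXiv:1509.07494. Statement numbers refer to the 2015 arXiv version.

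\bibitem{FR}
C.~Franc and S.~Rayan, \emph{Nonabelian Hodge theory and vector valued modular forms}, arXiv:1812.06180.

\bibitem{Gannon}
T.~Gannon, \emph{The theory of vector-valued modular forms for the modular group}, arXiv:1310.4458.

\bibitem{LWZ}
J.~Li, H.~Wang and B.~Zhang, \emph{Free modules of vector-valued modular forms and applications to Jacobi forms}, arXiv:2610.39270.

\bibitem{Marks}
C.~Marks, \emph{Irreducible vector-valued modular forms of dimension less than six}, Illinois J. Math. \textbf{55} (2011), 1267--1297; arXiv:1004.3019. Statement numbers refer to the arXiv version.

\bibitem{MM}
C.~Marks and G.~Mason, \emph{Structure of the module of vector-valued modular forms}, J. London Math. Soc. (2) \textbf{82} (2010), 32--48.

\bibitem{Mason}
G.~Mason, \emph{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory \textbf{3} (2007), 377--390.

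\end{thebibliography}

\end{document}
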